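# The no-signaling limit on randomness can be reached

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary restricted only by the no-signaling principle can always guess the outputs of $N$ devices, each with $d$ outcomes, with probability at least $1/(d^N-(d-1)^N)$. De la Torre *et al.* proved this bound, noted that it is not tight in the simplest Bell scenarios, and asked for the true optimum. We determine the optimum for all $N$ and $d$. Except for two parties with two outcomes, the bound is attained exactly. Seven inputs per party always suffice, and three suffice if $N=2$ or $d=2$. We also characterize the output distributions that no-signaling can certify as perfectly private. Finally, we show that quantum devices come arbitrarily close to the optimum against the same adversary, but never reach it with finitely many inputs.

---

The outcomes of a Bell test [1] can be unpredictable even to the person who built the devices [2]. Such a guarantee does not require quantum theory to be correct, since it survives when the adversary is only forbidden from signaling [3]. It is therefore a basic question how much randomness the no-signaling principle can certify on its own.

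De la Torre, Hoban, Dhara, Prettico and Acín [4] showed that it never certifies the full $N\log_2 d$ bits. Whatever the number of inputs, the adversary's guessing probability is at least $1/R$, where

$$R=d^N-(d-1)^N .$$

The scenarios whose extremal boxes had been classified suggested that this bound is loose. For two parties with two inputs the optimum is $1/d$, whereas $1/R=1/(2d-1)$ [5]. For two parties with binary outputs it is $1/2$ rather than $1/3$ [6,7]. For three parties with binary inputs and outputs it is $1/6$ rather than $1/7$ [4,8]. The best general construction known to us reaches $d^{-(N-1)}$ [9,10]. Ref. [4] left the exact optimum as an open problem.

Later work has certified maximal randomness against *quantum* adversaries, for many parties [11] and for two parties in every dimension [12]. On the no-signaling side, the extremal boxes of further small bipartite scenarios have been enumerated [13], and the marginals of extremal boxes with three outcomes are known not to lie in any finite set [14]. These results do not determine the optimum.

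We solve the problem here. Our first result is that the optimum is exactly $1/R$ for every $(N,d)\neq(2,2)$, and that a fixed number of inputs attains it. Our second result identifies all the distributions that can be certified. Our third shows that quantum devices approach the optimum, so that supra-quantum devices offer no advantage when the number of inputs is unrestricted.

*Boxes and contexts*—In the scenario $(N,M,d)$, each of $N\ge2$ parties chooses one of $M$ inputs and obtains an output in $\mathbb Z_d$, with $d\ge 2$. We call a string of inputs $\mathbf x$ a *context*. A *box* $P$ is a family of distributions $p(\mathbf a|\mathbf x)$ such that $\sum_{a_k}p(\mathbf a|\mathbf x)$ does not depend on $x_k$, for any $k$.

These conditions involve only the $(N-1)$-party marginals. The distribution in any one context can therefore be replaced by another with the same $(N-1)$-party marginals, and the result is still a box. We call this *recoupling*. In Ref. [4] this freedom is what limits randomness. We will also use it to build boxes.

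Call a set $S\subseteq\mathbb Z_d^N$ *rigid* if every real array supported in $S$ is determined by its $(N-1)$-party marginals. For $N=2$, this says that $S$ has no cycle when viewed as a bipartite graph.

*Certifying randomness*—Randomness is drawn from a fixed context $\mathbf x_0$. As in Ref. [4], the adversary prepares a box $P_e$ with probability $q_e$ and knows $e$. Her guessing probability is

$$G(P)=\max\Big\{\sum_e q_e\max_{\mathbf a}p_e(\mathbf a|\mathbf x_0)\;:\;P=\sum_e q_eP_e\Big\},$$

which is concave in $P$. We write $G_{\min}(N,M,d)$ for its minimum over all boxes.

Write $P'\ll P$ if the box $P'$ vanishes wherever $P$ does. These are exactly the boxes that occur with positive weight in some decomposition of $P$. We say that $P$ *certifies* a distribution $\mu$ if $p'(\cdot|\mathbf x_0)=\mu$ for all $P'\ll P$. The outputs are then independent of $e$, and $G(P)=\max_{\mathbf a}\mu(\mathbf a)$. Adding inputs with constant outputs preserves this property.

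*The no-signaling optimum*—We can now state the main result.

**Result 1**: *The no-signaling bound on randomness is tight.*

Let $(N,d)\neq(2,2)$. Then

$$G_{\min}(N,M,d)=\frac1{d^N-(d-1)^N}$$

for all $M\ge7$. If $N=2$ or $d=2$, this holds for all $M\ge3$.

The proof, given in the Appendix, constructs boxes that certify the uniform distribution on a rigid set of size $R$. The zeros of the other contexts fix the $(N-1)$-party marginals at $\mathbf x_0$, and rigidity then fixes the whole distribution. The difficulty is that the required marginals are biased, whereas the usual constructions force uniform ones.

Together with Refs. [5–7], Result 1 settles every bipartite scenario with $M\geq 2$:

$$G_{\min}(2,M,d)=\begin{cases}1/d & \text{if } M=2\text{ or }d=2,\\[2pt] 1/(2d-1)&\text{otherwise.}\end{cases}$$

The third input is thus necessary for two parties. By Ref. [8] it is also necessary for $(N,d)=(3,2)$. Compared with $d^{-(N-1)}$, the guessing probability improves by a factor that tends to $N$ for large $d$ and to $d$ for large $N$.

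*Certifiable distributions*—Result 1 shows that recoupling is the only obstacle to small guessing probabilities. It is in fact the only obstacle to certifying any rational distribution.

**Result 2**: *No-signaling certifies exactly the rational distributions with rigid support.*

Let $(N,d)\ne(2,2)$ and let $\mu$ be a distribution on $\mathbb Z_d^N$. The following are equivalent.

1. Some box with finitely many inputs certifies $\mu$.
2. Some extremal box with finitely many inputs has distribution $\mu$ in one of its contexts.
3. The entries of $\mu$ are rational and its support is rigid.

Any set on which one party's output is constant is rigid. Hence every rational distribution of $N-1$ parties is a marginal of an extremal $N$-party box. For $N=2$ and $d=3$, this strengthens the result of Ref. [14] quoted above.

*Quantum devices*—Nonlocal extremal boxes have no quantum realization [15], so one might expect quantum devices to stay a finite distance from the optimum. They do not. In the next statement the devices are quantum, while the adversary is still limited only by no-signaling.

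**Result 3**: *Quantum correlations approach the no-signaling optimum without attaining it.*

Let $(N,d)\neq(2,2)$. For every integer $L\ge1$ there is a quantum box $P$ with $d$ outcomes and at most $d^R+2LR$ inputs per party such that

$$G(P)\le\frac1R+\frac{\pi^2}{4L}.$$

Every quantum box with finitely many inputs has $G(P)>1/R$.

The construction uses chained Bell inequalities [16] on a Greenberger–Horne–Zeilinger state, following Refs. [9,10]. We take local dimension $R$ instead of $d$, and each party reveals one coordinate of a shared element of a rigid set. A related use of chained inequalities for biased outcomes appears in Ref. [17]. Conditioning on $N-2$ parties to obtain a bipartite test is also used in Ref. [11].

*Discussion*—Outside the case $(N,d)=(2,2)$, the no-signaling principle certifies exactly $\log_2R$ bits. The same number is optimal for the Shannon entropy, because an extremal box has at most $R$ possible outputs in each context. The shortfall from $N\log_2 d$ is exactly $-\log_2\big(1-(1-1/d)^N\big)$ bits. For fixed $d$, it is exponentially small in the number of parties.

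Two questions remain. We have not determined the optimum for $N,d\ge3$ with $2\le M\le6$, or for $d=2$ and $N\ge4$ with $M=2$. In particular, we do not know whether three inputs always suffice. Also, like Ref. [4], we treat a single round, and it would be useful to know when a protocol with many rounds achieves the same rate.

## Appendix

We write $[\,\cdot\,]$ for the indicator of a statement. Sums of outputs are taken modulo $d$. The permutation $\kappa$ fixes $0$ and cycles $1,\dots,d-1$. Once a box $P$ is specified, $P'$ denotes an arbitrary box with $P'\ll P$, and $\nu=p'(\cdot|\mathbf x_0)$. Any relation between outputs that holds with certainty in $P$ also does so in $P'$.

### Proof of Result 1

We need two lemmas. The first restates the counting argument of Ref. [4].

**Lemma 1.** *The set $S_0=\{\mathbf a: a_i=0\text{ for some }i\}$ is rigid and has $R$ elements. No rigid set is larger. An extremal box has rigid support in every context, so $G(P)\ge1/R$ for all $P$.*

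*Proof.* Let $\tau$ be supported in $S_0$, with vanishing $(N-1)$-party marginals. If $a_i=0$, then $\tau(\mathbf a)$ is minus the sum of the entries obtained by making $a_i$ nonzero. Induction on the number of zeros in $\mathbf a$ gives $\tau=0$, so $S_0$ is rigid.

The arrays $\bigotimes_i(\delta_{c_i}-\delta_0)$ with all $c_i\ne0$ span a space of dimension $(d-1)^N$, and their marginals vanish. No nonzero element of this space is supported in a rigid set, so rigid sets have at most $R$ elements.

If the support in some context is not rigid, it carries an array $\tau\neq0$ with vanishing marginals. Adding $\pm\epsilon\tau$ in that context shows that the box is not extremal. $\square$

The second lemma is the familiar uniqueness of generalized Popescu–Rohrlich (PR) boxes [5,18,19]. We need it without assuming positivity.

**Lemma 2.** *Let $q(\mathbf b|\mathbf y)$, with $\mathbf b\in\mathbb Z_d^n$, $\mathbf y\in\{0,1\}^n$ and $n\geq 2$, be a real array obeying the no-signaling equations. If $q$ vanishes outside the set where $\sum_i b_i=[\mathbf y=\mathbf 0]$, then it is constant on that set.*

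*Proof.* Given all inputs and all other outputs, only one value of $b_i$ is allowed. No-signaling therefore says that $q$ is unchanged when $y_i$ is flipped and $b_i$ is reset to its allowed value. Starting from $\mathbf y=\mathbf 0$, flip $y_i,y_j,y_i,y_j$ in turn. This returns to $\mathbf y=\mathbf 0$ with $b_i$ lowered by one and $b_j$ raised by one. Such moves connect all allowed $\mathbf b$ at $\mathbf y=\mathbf 0$, and further flips reach every other allowed entry. $\square$

By Lemma 1, Result 1 follows from the next three theorems.

**Theorem 1.** *For $d\ge3$, some box in $(2,3,d)$ certifies a uniform distribution on $R=2d-1$ outputs.*

*Proof.* We specify the entries $R\,p(a,b|x,y)$. Let $w=(1,2,\dots,2)$.

In the context $\mathbf x_0=(0,0)$, put weight $1$ on each pair whose integer sum $a+b$ is $d-1$ or $d$. These $2d-1$ pairs form a path, which is rigid, and both marginals equal $w$.

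In the contexts $(0,1),(1,1),(1,0),(2,0)$ put $w(a)[b=a]$. In the context $(2,1)$ put $w(a)[b=\kappa(a)]$.

In the contexts $(x,2)$, put weight $2$ on each pair with $a=b\ge3$. On $a,b\in\{0,1,2\}$ use the following blocks for $x=0,1,2$ respectively, with rows indexed by $a$:

$$\begin{pmatrix}1&0&0\\0&1&1\\0&0&2\end{pmatrix},\qquad
\begin{pmatrix}0&1&0\\1&0&1\\0&0&2\end{pmatrix},\qquad
\begin{pmatrix}0&0&1\\1&1&0\\0&0&2\end{pmatrix}.$$

All other entries are zero. In each of these three contexts the row sums are $w$ and the column sums are $(1,1,3,2,\dots,2)$, so $P$ is a box.

In $P'$, the four contexts with $b=a$ force the inputs $x=0,1,2$ and $y=0,1$ to have one common marginal. The context $(2,1)$ makes it invariant under $\kappa$, so it has the form $(v,u,\dots,u)$. Let $\beta$ be the marginal for $y=2$. The zeros of the three blocks give

$$\beta(0)=v,\qquad\beta(1)=v,\qquad\beta(0)+\beta(1)=u .$$

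Thus $u=2v$, and both marginals of $\nu$ equal $w/R$. Rigidity determines $\nu$. $\square$

**Theorem 2.** *For $N\ge3$, some box in $(N,3,2)$ certifies the uniform distribution on the $R=2^N-1$ nonzero strings.*

*Proof.* This support is $S_0$ with the outputs relabeled, so it is rigid. Put $n=N-1$, and for $\mathbf b,\mathbf y\in\{0,1\}^n$ define

$$w(\mathbf b)=2-[\mathbf b=\mathbf 0],\qquad E(\mathbf b|\mathbf y)=\Big[\sum_i(b_i+y_i)=[\mathbf y=\mathbf 0]\Big].$$

Only the last party needs a third input. Take $\mathbf x_0=\mathbf 0$ and

$$\begin{aligned}
R\,p(\mathbf a|\mathbf 0)&=[\mathbf a\ne\mathbf 0],\\
R\,p(\mathbf a|\mathbf x)&=2\Big[\sum_ia_i=0\Big]-[\mathbf a=\mathbf 0]\qquad\text{for }\mathbf x\in\{0,1\}^N\setminus\{\mathbf 0\},\\
R\,p(\mathbf b,1|\mathbf y,2)&=[\mathbf b=\mathbf y]+E(\mathbf b|\mathbf y),\\
R\,p(\mathbf b,0|\mathbf y,2)&=w(\mathbf b)-[\mathbf b=\mathbf y]-E(\mathbf b|\mathbf y).
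\end{aligned}$$

The last line is nonnegative because $E(\mathbf 0|\mathbf 0)=0$. Every $n$-party marginal of the first two lines is $w$, and the last two lines add up to $w$. Summing the third line over $b_i$ gives $1+[b_k=y_k\text{ for all }k\ne i]$, which does not depend on $y_i$. Hence $P$ is a box.

Now consider $P'$. Let $J$ be a nonempty proper set of parties with inputs in $\{0,1\}$, and give input $1$ to everyone else. The parity of the outputs in $J$ then equals the parity of the other outputs, so its distribution does not depend on the inputs of $J$. Parities determine distributions of bits. All contexts in $\{0,1\}^N$ therefore have the same $n$-party marginals as $p'(\cdot|\mathbf 1)$. This last distribution is supported on even strings, so it is determined by its marginal $w'$ on the first $n$ parties. By rigidity, it remains to prove that $w'=w/R$.

Put $q(\mathbf b|\mathbf y)=p'(\mathbf b,1|\mathbf y,2)$ and $u=q(\mathbf 0|\mathbf 0)$. The array $q-u[\mathbf b=\mathbf y]$ is no-signaling and vanishes wherever $E$ does. After the local relabeling $b_i\mapsto b_i+y_i$, Lemma 2 applies. It gives

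$$q=u\,[\mathbf b=\mathbf y]+v\,E$$

for some $v$. Wherever $p(\mathbf b,0|\mathbf y,2)=0$, we have $w'(\mathbf b)=q(\mathbf b|\mathbf y)$. We use three such cases.

- Taking $\mathbf b=\mathbf y=\mathbf 0$ gives $w'(\mathbf 0)=u$.
- Taking $\mathbf b=\mathbf 0$ and $\mathbf y=(1,1,0,\dots,0)$ gives $w'(\mathbf 0)=v$.
- Taking $\mathbf b=\mathbf y\ne\mathbf 0$ gives $w'(\mathbf b)=u+v$.

So $w'$ is proportional to $w$, and normalization gives $w'=w/R$. $\square$

**Theorem 3.** *For $N,d\ge3$, some box in $(N,7,d)$ certifies the uniform distribution $\mu$ on $S_0$.*

*Proof.* We use the same letter for an input and for its output. The marginal of $\mu$ on a set $J$ of $j$ parties is

$$\mu_J(\mathbf b)=\frac{d^{N-j}-(d-1)^{N-j}\,[\mathbf b\text{ has no zero}]}{R}.\tag{1}$$

In particular, each nonzero value of a single output has probability $\eta=(d^{N-1}-(d-1)^{N-1})/R$, and $d\eta<1$.

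*A preliminary box.* Number the parties modulo $N$. They share the following independent variables:

- a string $\mathbf s$ drawn from $\mu$, of which only the bits $z_i=[s_i\ne0]$ are used;
- uniform elements $r_1,\dots,r_N$ of $\mathbb Z_d$;
- a variable $h\in\{0,1,2\}$ with $\Pr(h=1)=\eta$ and $\Pr(h=2)=(d-1)^{N-1}/R$.

For each $i$, party $i$ has inputs $A_i,A_i'$ and party $i-1$ has inputs $B_i,B_i'$. If $z_i=0$, all four return $0$. If $z_i=1$, they query an independent PR box whose outputs are uniform on $\{1,\dots,d-1\}$ and satisfy, for the four pairs of inputs,

$$A_i=B_i,\qquad B_i=A_i',\qquad A_i'=B_i',\qquad B_i'=\kappa(A_i).\tag{2}$$

Party $i$ also has inputs $C_i,C_i'$, which both return $r_i$. Party $1$ has a seventh input $H$, returning $h-r_2-\dots-r_{N-1}$. Party $N$ has a seventh input $T$, returning $z_1\cdots z_{N-1}$.

This is a mixture of products of boxes, so it is a box $P_0$. In the context $\mathbf x_0=(A_1,\dots,A_N)$ its distribution is $\mu$.

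*Recoupling.* We obtain $P$ by changing four disjoint families of contexts. In the first two, let $t=1$ if no party uses $C'$, and $t=0$ otherwise.

**(a)** Every party uses $C$ or $C'$. The outputs are uniform subject to having sum $t$.

**(b)** Party $i$ uses $A_i$ and all others use $C$ or $C'$. The outputs of the others are uniform. If their sum is $\sigma$, party $i$ outputs $\sigma-t$ with probability $d\eta$, and outputs $0$ otherwise.

**(c)** A set $J$ of $j$ parties uses $A$, where $2\le j\le N-1$, and all others use $C$. The outputs of the others are uniform. If their sum is $\sigma$, the outputs of $J$ have distribution

$$\mu_J(\mathbf b)+\frac{d^{N-j}}R\,\big(d[\sigma=0]-1\big)\,\lambda^{\ell(\mathbf b)},\qquad\lambda=-\frac1{d-1},\tag{3}$$

where $\ell(\mathbf b)$ counts the nonzero entries of $\mathbf b$.

**(d)** The first $N-1$ parties use $H,C_2,\dots,C_{N-1}$, and party $N$ uses $A_N$, $T$ or $A_N'$. The first $N-1$ outputs keep their distribution, and we continue to call their sum $h$. The last output keeps its marginal and is coupled to $h$ so that

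$$A_N=1\iff h=1,\qquad T=1\iff h=2,\qquad A_N'=0\iff h\ne0.\tag{4}$$

This is possible because, by (1), the two sides of each equivalence have equal probability.

We first check that (3) is nonnegative. Work in units of $d^{N-j}/R$. For $\ell<j$, the entry is $1-\lambda^{\ell}$ if $\sigma\neq0$, and $1-\lambda^{\ell-1}$ if $\sigma=0$. Both are nonnegative. For $\ell=j$, the first term is $1-(1-1/d)^{N-j}\ge1/d$. The second term is $-\lambda^j$ or $-\lambda^{j-1}$. As $j\ge2$ and $d\geq 3$, it is at least $-(d-1)^{-2}\ge-1/d$.

Note that the entry vanishes when $\ell=0$ and $\sigma\ne0$, and when $\ell=1$ and $\sigma=0$. So in the contexts (c), for every $i\in J$,

$$A_J=\mathbf 0\iff A_{J\setminus i}=\mathbf 0\ \text{ and }\ \sigma=0.\tag{5}$$

Next we check that the $(N-1)$-party marginals are those of $P_0$. In (a) they are uniform, as required. In (b)–(d), let $K$ be the set of parties using $C$, $C'$ or $H$. The outputs of $K$ keep their distribution and are uniform given their sum. The other outputs depend on them only through this sum, and keep their own joint distribution. Discarding a party of $K$ therefore leaves the rest of $K$ uniform and independent of the other outputs, as in $P_0$. Discarding a party outside $K$ leaves only $K$ in (b) and (d). In (c) it removes the second term of (3), because $1+(d-1)\lambda=0$. Hence $P$ is a box.

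We now prove $\nu=\mu$ in three steps.

*Step 1: $\nu$ is invariant under $\kappa$ acting on any one output.* Fix $i$ and $k\ne i$. Let every party except $k$ use $A$, and leave party $k$ idle. In $P'$, a variable may be replaced by a perfectly correlated variable of an idle party without changing the joint distribution of the $N-1$ variables.

Replace $A_{k+1}$ by $B_{k+1}$, which makes party $k+1$ idle. Continue around the ring until party $i-1$ is idle. If $k=i-1$, no replacement is needed. Then use (2) to replace $A_i$ successively by $B_i$, $A_i'$, $B_i'$ and $\kappa(A_i)$. Finally, undo the earlier replacements.

Thus applying $\kappa$ to $a_i$ preserves the marginal of $\nu$ that omits $k$. It trivially preserves the marginal that omits $i$, and it preserves $S_0$. By rigidity it preserves $\nu$.

*Step 2: only one parameter remains.* We claim that for $1\le|J|\le N-1$, every proper subset $K$ of the complement $J^c$, and every string $\mathbf c$,

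$$P'(A_J=\mathbf 0,\ C_K=\mathbf c)=\nu(a_J=\mathbf 0)\,d^{-|K|}.\tag{6}$$

First take $J=\{i\}$. Lemma 2, applied to (a), shows that $C_K$ is uniform. In (b), the event $A_i=a$ with $a\ne0$ forces the other outputs to have sum $a+t$. After shifting one of them by $a$, Lemma 2 applies to these $N-1$ parties. It gives

$$P'(A_i=a,\ C_K=\mathbf c)=\nu(a_i=a)\,d^{-|K|}.$$

Subtracting these terms from $P'(C_K=\mathbf c)=d^{-|K|}$ proves (6).

Now let $|J|\ge2$ and $i\in J$. By (5), and by (6) for $J\setminus i$ with $K=J^c$,

$$P'(A_J=\mathbf 0,\ C_{J^c}=\mathbf c)=\Big[\sum_kc_k=0\Big]\,\nu(a_{J\setminus i}=\mathbf 0)\,d^{-|J^c|}.$$

Summing over all of $\mathbf c$ gives $\nu(a_J=\mathbf 0)=\nu(a_{J\setminus i}=\mathbf 0)/d$. Summing over any nonempty set of its entries gives (6) for $J$, which completes the induction.

Since $N\ge3$, we may take $J$ to be any pair. So $\nu(a_i=0)$ has the same value for all $i$, say $\alpha/d$. Consequently

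$$\nu(a_J=\mathbf 0)=\alpha\,d^{-|J|}\qquad\text{for }1\le|J|\le N-1.\tag{7}$$

By inclusion–exclusion, (7) determines the distribution of the pattern of zeros among any $N-1$ parties. By Step 1 it then determines their marginal. That marginal is

$$\alpha U-(\alpha-1)V,\tag{8}$$

where $U$ is uniform on all strings and $V$ is uniform on strings with no zero. Indeed, this array is normalized, has the invariance of Step 1, and satisfies (7).

*Step 3: the parameter is fixed.* By (2), $A_N$ and $A_N'$ have the same distribution. By no-signaling, $h$ has the same distribution in the three contexts (d). Hence (4) gives

$$\nu(a_N=0)-\nu(a_N=1)=P'(T=1).$$

In the context $(A_1,\dots,A_{N-1},T)$, we have $T=1$ exactly when all the other outputs are nonzero. Substituting (8) on both sides,

$$\frac{\alpha-1}{d-1}=\alpha\Big(1-\frac1d\Big)^{N-1}-(\alpha-1).$$

This says $\alpha-1=\alpha(1-1/d)^N$, so $\alpha=d^N/R$. With this value, (8) agrees with (1). Rigidity gives $\nu=\mu$. $\square$

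### Proof of Result 2

If $P$ certifies $\mu$, then every extremal component of $P$ has distribution $\mu$ at $\mathbf x_0$. So statement 1 implies statement 2. Extremal boxes are vertices of a rational polytope, and their supports are rigid by Lemma 1. So statement 2 implies statement 3.

Now assume statement 3. Choose a set $\Omega=\{1,\dots,D\}$ and a map $g=(g_1,\dots,g_N):\Omega\to\mathbb Z_d^N$ that sends the uniform distribution to $\mu$. Let the parties share a uniform $\omega\in\Omega$. Give each party one *classical input* for every function $f:\Omega\to\mathbb Z_d$, with output $f(\omega)$. Take $\mathbf x_0=(g_1,\dots,g_N)$. We write $1_E$ for the indicator function of $E\subseteq\Omega$.

**Lemma 3.** *Let $(N,d)\ne(2,2)$, and let $P$ be any box whose restriction to the classical inputs is as just described. For each $P'\ll P$ there is a distribution $m$ on $\Omega$ such that the input $1_E$ returns $1$ with probability $m(E)$. Moreover, $\nu$ is the image of $m$ under $g$.*

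*Proof.* Two parties using $1_E$ always agree. The probability $m(E)$ of output $1$ is therefore the same for all parties, and $m(\Omega)=1$.

Let $E$ and $F$ be disjoint. If $N\ge3$, let three parties use $1_E$, $1_F$ and $1_{E\cup F}$. If $d\ge3$, let one party use $1_E+2\cdot1_F$ while another uses the three indicators in turn. Either way, the perfect correlations give $m(E\cup F)=m(E)+m(F)$. So $m$ is a distribution.

Fix a party $k$ and a string $\mathbf b$ of outputs for the others. Put $E=\{\omega:g_i(\omega)=b_i\text{ for all }i\ne k\}$. Let party $k$ use $1_E$ and every other party $i$ use $g_i$. Then party $k$ obtains $1$ exactly when the others obtain $\mathbf b$. So $\nu$ and the image of $m$ have the same $(N-1)$-party marginals. Both are supported in the rigid support of $\mu$, so they coincide. $\square$

It remains to force $m$ to be uniform. Let $h$ be a bit, independent of $\omega$, with $\Pr(h=1)=1/D$. Give parties $2,\dots,N$ an extra input $*$, whose outputs are shared random variables, uniform subject to having sum $h$.

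For every $j\in\Omega$, recouple the context $(1_{\{j\}},*,\dots,*)$ so that the first output equals $h$. This preserves the marginal of parties $2,\dots,N$ and the distribution of the first output. If one of parties $2,\dots,N$ is discarded, the rest of them are uniform and independent of the first output, as before. So the result is a box $P$.

For every $P'\ll P$ we now have $m(j)=P'(a_2+\dots+a_N=1\,|\,*,\dots,*)$, which does not depend on $j$. Hence $m$ is uniform, and Lemma 3 gives $\nu=\mu$. $\square$

### Proof of Result 3

*Approaching the optimum.* Take $D=R$ and let $g$ be a bijection from $\Omega$ to $S_0$. The parties share

$$|\psi\rangle=\frac1{\sqrt R}\sum_{\omega=1}^R|\omega\rangle^{\otimes N}$$

and implement the $d^R$ classical inputs by measuring in the basis $\{|\omega\rangle\}$. By Lemma 3, every $P'\ll P$ satisfies $\max_{\mathbf a}\nu(\mathbf a)=\max_\omega m(\omega)$.

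Fix $\omega<R$. Let $Z$ and $X$ be the Pauli operators on the span of $|\omega\rangle$ and $|\omega+1\rangle$, and let $\Pi$ project onto its orthogonal complement. Define

$$O_\theta=\cos\theta\,Z+\sin\theta\,X+\Pi .$$

We record the eigenvalues $+1$ and $-1$ as outputs $0$ and $1$. Then $O_0$ and $O_\pi$ are the classical inputs $1_{\{\omega+1\}}$ and $1_{\{\omega\}}$.

Party 1 has the angles $\theta_j=j\pi/L$ for $0\le j\le L$. Party 2 has the angles $\pm\phi_j$, where $\phi_j=(j-\frac12)\pi/L$ for $1\le j\le L$. All other parties measure $O_{\pi/2}$. Let $W$ be the product of their eigenvalues, with $W=1$ if $N=2$. Over all $\omega$, this adds at most $2LR$ inputs per party. Define the linear functional

$$I_\omega(P')=\sum_{s=\pm1}\ \sum_{j=1}^L\ \sum_{\theta\in\{\theta_{j-1},\theta_j\}}P'(a_1\ne a_2,\ W=s\,|\,\theta,s\phi_j).$$

By no-signaling, $P'(a_1=1,W=s|\theta)$ and $P'(a_2=1,W=s|\phi)$ are well defined. They differ by at most $P'(a_1\ne a_2,W=s|\theta,\phi)$. Apply this along the chain $\theta_0,s\phi_1,\theta_1,\dots,s\phi_L,\theta_L$ and sum over $s$. The result is

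$$|m(\omega)-m(\omega+1)|\le I_\omega(P').$$

Since $\min_\omega m(\omega)\le1/R$, it follows that

$$\max_{\mathbf a}\nu(\mathbf a)\le\frac1R+\sum_{\omega<R}I_\omega(P').$$

Each $I_\omega$ is linear, so averaging over any decomposition of $P$ gives $G(P)\le1/R+\sum_{\omega<R}I_\omega(P)$.

We now evaluate $I_\omega(P)$. All the observables commute with $\Pi$. The part of $|\psi\rangle$ with labels outside $\{\omega,\omega+1\}$ gives output $0$ to every party and contributes nothing. The remaining part has weight $2/R$. On it, the result $W=s$ leaves parties 1 and 2 in the state

$$\frac{|\omega,\omega\rangle+s\,|\omega+1,\omega+1\rangle}{\sqrt2},$$

for which $\langle O_\theta\otimes O_{s\phi}\rangle=\cos(\theta-\phi)$. Each term of $I_\omega$ has $|\theta-\phi_j|=\pi/(2L)$, so

$$I_\omega(P)=\frac2R\cdot2L\sin^2\frac\pi{4L}\le\frac{\pi^2}{4LR}.$$

Summing over $\omega$ proves the first claim.

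*The optimum is not attained.* Let $P$ be a quantum box with finitely many inputs. By purification and dilation, $p(\mathbf a|\mathbf x)=\langle\psi|F_{\mathbf a|\mathbf x}|\psi\rangle$, where each $F_{\mathbf a|\mathbf x}$ is a tensor product of local projectors. If every output at $\mathbf x_0$ is deterministic, then $G(P)=1$. Otherwise, choose a projector $Q$ of one party's measurement at $\mathbf x_0$ such that $u=\langle\psi|Q|\psi\rangle$ lies strictly between $0$ and $1$. Put

$$\Delta(\mathbf a|\mathbf x)=\operatorname{Re}\,\langle\psi|F_{\mathbf a|\mathbf x}\,(Q-u)|\psi\rangle .$$

This array obeys the no-signaling equations and sums to zero in each context. It vanishes wherever $P$ does, because there $F_{\mathbf a|\mathbf x}|\psi\rangle=0$. There are finitely many entries, so $P_\pm=P\pm\epsilon\Delta$ are boxes for all small $\epsilon>0$. In $P_+$, the outcome associated with $Q$ has probability $u+\epsilon u(1-u)$. Choose $\epsilon$ so that this number is irrational.

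The distributions with the same $(N-1)$-party marginals as $p_+(\cdot|\mathbf x_0)$ form a polytope. Its vertices have rigid supports, by the perturbation argument in Lemma 1, and so have at most $R$ nonzero entries. No vertex is uniform on $R$ points, because one of its marginal probabilities is irrational. Every vertex therefore has an entry larger than $1/R$.

Recoupling the context $\mathbf x_0$ to these vertices gives a decomposition of $P_+$, so $G(P_+)>1/R$. Since $G(P_-)\ge1/R$, concavity gives $G(P)>1/R$. $\square$
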